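\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bH{\mathbb{H}}
\def\bL{\mathbb{L}}
\def\bR{\mathbb{R}}
\def\bW{\mathbb{W}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\dd{\,\mathrm{d}}

\begin{document}
\title[A short proof of time-fractional trace theorems]{A short proof of the trace and extension theorems for time-fractional evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the trace and extension theorems of Kim and Woo for weighted mixed-norm Sobolev spaces with Caputo time derivatives. Each theorem is reduced to one inequality for the $K$-functional at a fixed time. Traces of all orders are read off from Taylor's formula, and sub-diffusion and super-diffusion are treated together, in both divergence and non-divergence form. The argument also covers the critical order of differentiation.
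\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the initial values of solutions to equations such as
\begin{equation}\label{model}
\partial_t^{\beta}u=\Delta u\quad\text{in }(0,T)\times\bR^d,\qquad \partial_t^nu(0,\cdot)=u_n\quad(0\le n\le k).
\end{equation}
Here $\partial_t^\beta$ is the Caputo derivative of order $\beta=k+\alpha$, with $\alpha\in(0,1)$ and $k$ a non-negative integer. Kim and Woo \cite{KW} introduced solution spaces for \eqref{model} based on $L_q(L_p)$ with a power weight in time and a Muckenhoupt weight in space. They proved that the initial values lie in certain weighted Besov spaces (the trace theorem). For $\beta<2$, they also proved that all data from these spaces give rise to solutions (the extension theorem). Our purpose is to prove both results, in their full generality, by a much shorter argument.

For a first-order time derivative, this subject is the trace method of Lions \cite{Li}; see also \cite[Chapter 3]{BL}. Fractional orders were treated by operator-theoretic methods in \cite{CLS,Za,MV}. Agresti, Lindemulder, and Veraar \cite{ALV} obtained the trace embedding for arbitrary Banach couples through vector-valued Triebel--Lizorkin spaces. Choi, Lee, Seo, and Woo \cite{CLSW} proved trace and extension theorems for orders up to one by means of generalized interpolation, two-weight Hardy inequalities, and subordinators. These two papers allow time regularities, kernels, or weights that we do not consider. In \cite{KW}, the trace theorem rests on smooth approximation, an integral representation by mollifiers, and a downward induction on $n$. The extension theorem there rests on pointwise bounds for the fundamental solution and decay estimates for its dyadic pieces.

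None of these tools is needed here. Let $X_1\subset X_0$ be the relevant pair of spaces in the $x$ variable, and let $K$ be its $K$-functional. A function in the solution space satisfies Taylor's formula $u(t)=\sum_n t^nu_n/n!+I^\beta\partial_t^\beta u(t)$. A fixed linear combination of this formula at the times $t,t/2,\dots,t/(k+1)$ isolates $t^nu_n$. It gives
\begin{equation}\label{intro1}
t^{n-\beta}K(t^\beta,u_n)\le N\sum_{j=1}^{k+1}\Big(\|u(t/j)\|_{X_1}+t^{-\beta}\|(I^\beta\partial_t^\beta u)(t/j)\|_{X_0}\Big).
\end{equation}
In the other direction, the solution $U$ of \eqref{model} satisfies
\begin{equation}\label{intro2}
\|U(t)\|_{X_1}\le N\sum_{n=0}^k t^{n-\beta}K(t^\beta,u_n).
\end{equation}
The weighted $L_q$-norm of $t^{n-\beta}K(t^\beta,u_n)$ is the norm of $u_n$ in the trace space. Thus both theorems follow by integrating in $t$. The only substantial result we quote is the weighted Mikhlin theorem, and it is not needed for the trace theorem in its interpolation-space form. At no extra cost, we obtain uniqueness for super-diffusion and the exact trace space at the critical order left aside in \cite[Remark 3.16]{KW}.

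The individual ingredients are classical. For $\beta=1$, \eqref{intro1} is the usual estimate of the trace method. Combining dilations with Vandermonde coefficients is the device behind Hestenes' reflection \cite{He} and Richardson extrapolation. Here it replaces the induction of \cite{KW}. The operator bounds behind \eqref{intro2} and the convolution proof of uniqueness are standard for Volterra equations \cite{Pr,Ba}; see also \cite[Theorem 2.1]{FGY}. Such bounds have long been combined with real interpolation, for instance in \cite{CLS}. We derive them from a single scalar integral.

Section \ref{sec2} contains Hardy's inequality and Taylor's formula. In Section \ref{sec3} we define the spaces of solutions and of initial values and state the theorems, which are proved in Section \ref{sec4}.

Throughout, $\Omega\subset\bR^d$ is a domain, $T\in(0,\infty)$, $p,q\in(1,\infty)$, and $w=t^\mu w_2(x)$ with $\mu\in(-1,q-1)$ and $w_2\in A_p(\bR^d)$. We write $L_{p,w_2}=L_p(\Omega,w_2\dd x)$ and
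\[
\sigma=\frac{1+\mu}{q}\in(0,1),\qquad \beta=k+\alpha,\qquad \theta_n=\frac{\beta-n-\sigma}{\beta}\quad(0\le n\le k).
\]
\emph{We always assume $\sigma\le\alpha<1$}, so that $\theta_n\in[0,1)$. The theorems of \cite{KW} concern $\alpha>\sigma$, in which case every $\theta_n$ is positive. The letter $N$ denotes constants, and $\simeq$ denotes two-sided bounds.

\section{Functions with a fractional time derivative}\label{sec2}

For a Banach space $X$, put $\bL(X)=L_q((0,T),t^\mu\dd t;X)$ and $\bL=\bL(\bR)$. Since $\mu\in(-1,q-1)$, we have $L_\infty(0,T;X)\subset\bL(X)\subset L_1(0,T;X)$. The fractional integrals
\[
I^af(t)=\frac1{\Gamma(a)}\int_0^t(t-\tau)^{a-1}f(\tau)\dd\tau,\qquad a>0,
\]
satisfy $I^aI^b=I^{a+b}$ on $L_1(0,T;X)$. We begin with Hardy's inequality (cf.\ \cite[Theorem 329]{HLP}).

\begin{lemma}\label{hardy}
For $f\in\bL(X)$, $0<\rho\le1$, and $a>0$,
\[
\|f(\rho\,\cdot)\|_{\bL(X)}\le\rho^{-\sigma}\|f\|_{\bL(X)},\qquad
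\|t^{-a}I^af\|_{\bL(X)}\le N(a,\sigma)\|f\|_{\bL(X)}.
\]
\end{lemma}

\begin{proof}
The first bound is a change of variables. Since $\sigma<1$, it implies the second by Minkowski's inequality applied to
\[
t^{-a}I^af(t)=\frac1{\Gamma(a)}\int_0^1(1-\rho)^{a-1}f(\rho t)\dd\rho.\qedhere
\]
\end{proof}

From now on, $(X_0,X_1)$ is either of the following pairs of Banach spaces of distributions on $\Omega$:
\[
(L_{p,w_2},\,W^2_{p,w_2})\ \ \text{(non-divergence case)},\qquad
(W^{-1}_{p,w_2},\,W^1_{p,w_2})\ \ \text{(divergence case)}.
\]
Here $W^1_{p,w_2}$ and $W^2_{p,w_2}$ are the weighted Sobolev spaces, and
\[
\|v\|_{W^{-1}_{p,w_2}}=\inf\big\{\|F\|_{L_{p,w_2}}+\|G\|_{L_{p,w_2}}:v=F+\operatorname{div}G\big\}.
\]
In both cases $\|v\|_{X_0}\le\|v\|_{X_1}$.

\begin{definition}\label{defcaputo}
We write $u\in\bH^\beta(X_0)$ if $u,\partial_tu,\dots,\partial_t^ku\in\bL(X_0)$ and there are $u_k\in X_0$ and $f\in\bL(X_0)$ such that
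\begin{equation}\label{weak}
\int_0^T\langle I^{1-\alpha}(\partial_t^ku-u_k),\varphi_t\rangle\dd t=-\int_0^T\langle f,\varphi\rangle\dd t
\end{equation}
for all $\varphi\in C_0^\infty([0,T)\times\Omega)$. We then set $\partial_t^\beta u=f$.
\end{definition}

The next lemma shows in particular that $f$ is determined by $u$. For $k=0$, the formula in it also appears in \cite[Section 2]{KW}.

\begin{lemma}[Taylor's formula]\label{taylor}
A function $u$ belongs to $\bH^\beta(X_0)$ if and only if
\begin{equation}\label{eqtaylor}
u(t)=\sum_{n=0}^k\frac{t^n}{n!}u_n+I^\beta f(t)\quad\text{for a.e. }t\in(0,T)
\end{equation}
with some $u_0,\dots,u_k\in X_0$ and $f\in\bL(X_0)$. This representation is unique, and $f=\partial_t^\beta u$. If also $u\in C^\infty([0,T]\times\Omega)$, then $u_n=\partial_t^nu(0,\cdot)$.
\end{lemma}

\begin{proof}
The right side of \eqref{weak} equals $\int_0^T\langle I^1f,\varphi_t\rangle\dd t$. Every test function $\zeta$ on $(0,T)\times\Omega$ is of the form $\varphi_t$, with $\varphi=-\int_t^T\zeta$. So \eqref{weak} says that $I^{1-\alpha}(\partial_t^ku-u_k)=I^{1-\alpha}I^\alpha f$. Since $I^{1-\alpha}$ has the left inverse $\partial_tI^\alpha$, this means $\partial_t^ku=u_k+I^\alpha f$. Integrating $k$ times gives \eqref{eqtaylor}. Conversely, \eqref{eqtaylor} gives
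\begin{equation}\label{derivs}
\partial_t^nu=\sum_{m=n}^k\frac{t^{m-n}}{(m-n)!}u_m+I^{\beta-n}f,\qquad 0\le n\le k.
\end{equation}
These functions are in $\bL(X_0)$ by Lemma \ref{hardy}, and the case $n=k$ is \eqref{weak}.

By \eqref{derivs} and Lemma \ref{hardy}, $t^{-\alpha}(\partial_t^nu-u_n)\in\bL(X_0)$. But $t^{-\alpha}\notin\bL$, because $\alpha\ge\sigma$. Hence each $u_n$ is unique, and then so is $f$. For the same reason, if $u$ is smooth and $\phi\in C_0^\infty(\Omega)$, the continuous function $\langle\partial_t^nu(t)-u_n,\phi\rangle$ vanishes at $t=0$.
\end{proof}

\section{Main results: solution spaces and their traces}\label{sec3}

\subsection{Solution spaces}
Let $\bW^\beta=\bH^\beta(X_0)\cap\bL(X_1)$, with the norm
\[
\|u\|_{\bW^\beta}=\|u\|_{\bL(X_1)}+\sum_{n=0}^k\|\partial_t^nu\|_{\bL(X_0)}+\|\partial_t^\beta u\|_{\bL(X_0)}.
\]
For $u\in\bW^\beta$ we define the traces by $\cT_nu=u_n$, where $u_n$ is the coefficient in \eqref{eqtaylor}. By Lemma \ref{taylor}, they are the classical initial values when $u$ is smooth.

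The space $\bW^\beta$ is the space $\bH^{k+\alpha,2}_{p,q,w}(\Omega_T)$ of \cite[Definition 3.2]{KW} in the non-divergence case, and $\cH^{k+\alpha,1}_{p,q,w}(\Omega_T)$ in the divergence case. The norms are equivalent, with constants depending only on $k$. This is only a change of notation. The space $L_{p,q,w}$ of \cite{KW} is $\bL(L_{p,w_2})$, and their $\bH^{-1}_{p,q,w}=\{F+\operatorname{div}G:F,G\in L_{p,q,w}\}$ is $\bL(W^{-1}_{p,w_2})$. To find $F$ and $G$ for an element of the latter space, write it as an absolutely convergent series of simple functions and choose a nearly optimal representation of each value.

\subsection{Spaces of initial values}
For $v\in X_0$, $r>0$, and $\theta\in[0,1)$, put
\begin{gather*}
K(r,v)=\inf\{\|v_0\|_{X_0}+r\|v_1\|_{X_1}:v=v_0+v_1\},\\
\|v\|_{X_{\theta,q}}^q=\int_0^1\big(r^{-\theta}K(r,v)\big)^q\,\frac{\mathrm dr}r,
\end{gather*}
and let $X_{\theta,q}$ consist of those $v$ for which this norm is finite. We have
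\[
\min(1,r)\|v\|_{X_0}\le K(r,v)\le\|v\|_{X_0}.
\]
Therefore $\|v\|_{X_0}\le N\|v\|_{X_{\theta,q}}$, and we obtain an equivalent norm if the upper limit $1$ is replaced by any positive number, or by $\infty$ when $\theta>0$. So for $\theta>0$, $X_{\theta,q}$ is the real interpolation space $(X_0,X_1)_{\theta,q}$. The substitution $r=t^\beta$ gives
\begin{equation}\label{norm}
\big\|t^{n-\beta}K(t^\beta,v)\big\|_{\bL}^q=\frac1\beta\int_0^{T^\beta}\big(r^{-\theta_n}K(r,v)\big)^q\,\frac{\mathrm dr}r\simeq\|v\|_{X_{\theta_n,q}}^q,
\end{equation}
with constants depending only on $\alpha,q,\mu,k,T$.

In the rest of this subsection $\Omega=\bR^d$, and we recall why these are Besov spaces. Let $H^\nu=(1-\Delta)^{-\nu/2}L_{p,w_2}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We use the following form of the weighted Mikhlin theorem \cite[Theorem 1]{KuW}.

\begin{lemma}\label{mikhlin}
Let $m\in C^\infty(\bR^d)$ satisfy $|\xi|^{|\gamma|}|D^\gamma m(\xi)|\le M$ for $|\gamma|\le d+2$. Then the Fourier multiplier with symbol $m$ is bounded on $L_{p,w_2}$, and hence on every $H^\nu$, with norm at most $N(d,p,[w_2]_{A_p})M$.
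\end{lemma}

The symbols $\xi_i/\langle\xi\rangle$ and $1/\langle\xi\rangle$ show that $D_i$ and the identity map $H^\nu$ into $H^{\nu-1}$. Writing $1-\Delta=1-\operatorname{div}D$, we get the familiar identities
\[
X_0=H^s,\qquad X_1=H^{s+2}
\]
with equivalent norms. Here and below, \emph{$s=0$ in the non-divergence case and $s=-1$ in the divergence case}.

Let $(\hat\psi_j)_{j\ge0}$ be a standard smooth dyadic partition of unity, with $\hat\psi_0$ supported in $\{|\xi|\le2\}$ and $\hat\psi_j$ in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. The norm of $v$ in the weighted Besov space $B^\nu_{p,q,w_2}$ is the $\ell_q$-norm of $(2^{j\nu}\|\psi_j*v\|_{L_{p,w_2}})_{j\ge0}$. The next fact is due to Bui \cite{Bu} and is quoted in \cite{KW} as well. For completeness we include the textbook argument (cf.\ \cite[Section 6.2]{BL}).

\begin{lemma}\label{besov}
For $\theta\in(0,1)$, $X_{\theta,q}=B^{s+2\theta}_{p,q,w_2}$. The norms are equivalent, with constants depending only on $d,p,q,\theta,[w_2]_{A_p}$.
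\end{lemma}

\begin{proof}
Apply Lemma \ref{mikhlin} to $\hat\psi_j$ and to $(2^{-j}\langle\xi\rangle)^{\pm\nu}\sum_{|i-j|\le1}\hat\psi_i$. This gives
\[
2^{j\nu}\|\psi_j*v\|_{L_{p,w_2}}\simeq\|\psi_j*v\|_{H^\nu}\le N\|v\|_{H^\nu}
\]
uniformly in $j$. Taking $\nu=s$ and $\nu=s+2$, we see that $a_j=2^{js}\|\psi_j*v\|_{L_{p,w_2}}$ satisfies
\begin{equation}\label{blocks}
N^{-1}a_i\le K(4^{-i},v)\le N\sum_{j\ge0}\min(1,4^{j-i})\,a_j,\qquad i\ge0.
\end{equation}
Multiply by $4^{\theta i}$ and take $\ell_q$-norms, using Young's inequality on the right. The middle term gives a norm equivalent to $\|v\|_{X_{\theta,q}}$, and the outer terms give the Besov norm.
\end{proof}

\subsection{Main results}
The first theorem contains Theorems 3.11, 3.12, and 4.2 of \cite{KW}. The second contains Theorems 3.14 and 3.15 there.

\begin{theorem}[Trace theorem]\label{trace}
Let $\Omega$ be any domain, $k\ge0$, and $0\le n\le k$. For all $u\in\bW^\beta$,
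\[
\|\cT_nu\|_{X_{\theta_n,q}}\le N\big(\|u\|_{\bL(X_1)}+\|\partial_t^\beta u\|_{\bL(X_0)}\big),
\]
where $N=N(\alpha,q,\mu,k,\min(T,1))$. In particular, if $\Omega=\bR^d$ and $\alpha>\sigma$, then
\[
\cT_n:\bH^{k+\alpha,2}_{p,q,w}\to B^{2\theta_n}_{p,q,w_2}\quad\text{and}\quad
\cT_n:\cH^{k+\alpha,1}_{p,q,w}\to B^{2\theta_n-1}_{p,q,w_2}
\]
have norms at most $N(d,\alpha,p,q,[w_2]_{A_p},\mu,k,\min(T,1))$.
\end{theorem}

\begin{theorem}[Extension theorem]\label{ext}
Let $\Omega=\bR^d$ and $k\in\{0,1\}$. Given $u_n\in X_{\theta_n,q}$ for $0\le n\le k$, there is a unique $U\in\bW^\beta$ such that
\begin{equation}\label{ivp}
\partial_t^\beta U=\Delta U,\qquad\cT_nU=u_n\quad(0\le n\le k).
\end{equation}
It satisfies
\[
\|U\|_{\bW^\beta}\le N\sum_{n=0}^k\|u_n\|_{X_{\theta_n,q}},\qquad N=N(d,\alpha,p,q,[w_2]_{A_p},\mu,T).
\]
If $\alpha>\sigma$, one may replace $X_{\theta_n,q}$ by $B^{2\theta_n}_{p,q,w_2}$ in the non-divergence case and by $B^{2\theta_n-1}_{p,q,w_2}$ in the divergence case.
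\end{theorem}

By \eqref{eqtaylor}, $\partial_t^\beta U=\partial_t^{k+1}I^{1-\alpha}(U-\sum_nt^nu_n/n!)$, which is how the equation is written in \cite{KW}. In both theorems the Besov statements follow from the others by Lemma \ref{besov}.

\begin{remark}
Let $\Omega=\bR^d$, $k=0$, and $\alpha=\sigma$. The two theorems show that the trace space is exactly $X_{0,q}$. For no choice of $p,q,w$ does the extension estimate hold with $B^s_{p,q,w_2}$ in its place. Indeed, let $\hat v$ be smooth and supported in $\{2^{j}<|\xi|<2^{j+1}\}$ with $j\ge1$. The left inequality in \eqref{blocks} gives $K(r,v)\ge N^{-1}\|v\|_{B^s_{p,q,w_2}}$ for $r\ge4^{-j}$. Hence $\|v\|_{X_{0,q}}\ge N^{-1}j^{1/q}\|v\|_{B^s_{p,q,w_2}}$, and $j$ is arbitrary.
\end{remark}

\section{Proofs of the trace and extension theorems}\label{sec4}

\subsection{Proof of Theorem \ref{trace}}
Formula \eqref{eqtaylor} remains valid on a shorter time interval, so we may assume $T\le1$. Since Vandermonde matrices are invertible, there are numbers $c_1,\dots,c_{k+1}$, depending only on $k$ and $n$, such that
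\[
\sum_{j=1}^{k+1}c_j\,j^{-m}=n!\,\delta_{mn},\qquad 0\le m\le k.
\]
Evaluate \eqref{eqtaylor} at $t/j$, multiply by $c_j$, and sum over $j$. For a.e.\ $t$ we get
\[
t^nu_n=\sum_{j=1}^{k+1}c_j\,u(t/j)-\sum_{j=1}^{k+1}c_j\,(I^\beta f)(t/j),\qquad f=\partial_t^\beta u.
\]
The first sum lies in $X_1$ and the second in $X_0$. By the definition of $K$,
\[
t^{n-\beta}K(t^\beta,u_n)\le\sum_{j=1}^{k+1}|c_j|\,g(t/j),\qquad g(t)=\|u(t)\|_{X_1}+t^{-\beta}\|I^\beta f(t)\|_{X_0}.
\]
Now take $\bL$-norms. By \eqref{norm} and Lemma \ref{hardy},
\[
\|u_n\|_{X_{\theta_n,q}}\le N\|g\|_{\bL}\le N\big(\|u\|_{\bL(X_1)}+\|f\|_{\bL(X_0)}\big).
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{ext}}
Here $\beta<2$. For $0\le n\le k$, consider the Mittag-Leffler function
\[
e_n(\lambda)=\sum_{j=0}^\infty\frac{(-\lambda)^j}{\Gamma(\beta j+n+1)},
\]
and let $S_n(t)$ be the Fourier multiplier with symbol $t^ne_n(t^\beta|\xi|^2)$.

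\begin{lemma}\label{ml}
For $t>0$ and $\nu\in\bR$,
\[
\|S_n(t)v\|_{H^\nu}+t^\beta\|\Delta S_n(t)v\|_{H^\nu}\le N(d,\beta,p,[w_2]_{A_p})\,t^n\|v\|_{H^\nu}.
\]
\end{lemma}

\begin{proof}
Fix $\omega\in(\pi/2,\pi)$ with $\beta\omega<\pi$. Let $C$ be the boundary of the region $\{|z|>1,\ |\arg z|<\omega\}$, oriented upward. The function $e^z$ decays exponentially along $C$, and
\[
|z^\beta+\lambda|\ge\cos(\beta\omega/2)\,(1+\lambda)\qquad\text{for }z\in C,\ \lambda\ge0.
\]
Hankel's formula $1/\Gamma(a)=(2\pi i)^{-1}\int_Ce^zz^{-a}\dd z$ and the geometric series give the classical representation (see \cite[Chapter 1]{Po})
\[
e_n(\lambda)=\frac1{2\pi i}\int_C\frac{e^zz^{\beta-n-1}}{z^\beta+\lambda}\dd z
\]
for $|\lambda|<1$. Both sides are analytic near $[0,\infty)$, so it holds for all $\lambda\ge0$. Differentiating under the integral, we find $|e_n^{(j)}(\lambda)|\le N(\beta,j)(1+\lambda)^{-1-j}$.

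Thus $h(\lambda)=e_n(\lambda)$ and $h(\lambda)=\lambda e_n(\lambda)$ both satisfy $\lambda^j|h^{(j)}(\lambda)|\le N(\beta,j)$ for every $j\ge0$. This condition is invariant under dilations of $\lambda$. By the chain rule, $h(t^\beta|\xi|^2)$ therefore satisfies the hypothesis of Lemma \ref{mikhlin} uniformly in $t$.
\end{proof}

\textit{Step 1: the estimate.}
Let $0<t\le T$ and $v=v_0+v_1$ with $v_i\in X_i$. By Lemma \ref{ml},
\[
\|S_n(t)v_0\|_{X_1}\le N\|(1-\Delta)S_n(t)v_0\|_{X_0}\le Nt^{n-\beta}\|v_0\|_{X_0}
\]
and $\|S_n(t)v_1\|_{X_1}\le Nt^n\|v_1\|_{X_1}$. Adding these and taking the infimum gives
\begin{equation}\label{key}
\|S_n(t)v\|_{X_1}\le Nt^{n-\beta}K(t^\beta,v).
\end{equation}

\textit{Step 2: existence.}
If $\hat v\in C_0^\infty$, the series $\sum_jt^{\beta j+n}\Delta^jv/\Gamma(\beta j+n+1)$ converges to $S_n(t)v$ in the Schwartz space $\cS$, uniformly on $[0,T]$. Since $I^\beta$ maps $t^a/\Gamma(a+1)$ to $t^{a+\beta}/\Gamma(a+\beta+1)$, termwise integration gives
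\begin{equation}\label{volterra}
S_n(t)v=\frac{t^n}{n!}v+I^\beta[\Delta S_n(\cdot)v](t).
\end{equation}
Such $v$ are dense in $X_0=H^s$. By Lemma \ref{ml}, it follows that for every $v\in X_0$ we have $S_n(\cdot)v\in C([0,T];X_0)\cap C((0,T];X_1)$, and that \eqref{volterra} holds in $H^{s-2}$.

Set $U(t)=\sum_{n=0}^kS_n(t)u_n$. By \eqref{key} and \eqref{norm},
\[
\|\Delta U\|_{\bL(X_0)}\le N\|U\|_{\bL(X_1)}\le N\sum_{n=0}^k\|u_n\|_{X_{\theta_n,q}}.
\]
By \eqref{volterra}, $U$ has the form \eqref{eqtaylor} with $f=\Delta U$. So Lemma \ref{taylor} shows that $U\in\bW^\beta$ and that \eqref{ivp} holds. The remaining terms $\|\partial_t^nU\|_{\bL(X_0)}$ of the norm are bounded by \eqref{derivs}, Lemma \ref{hardy}, and $\|u_m\|_{X_0}\le N\|u_m\|_{X_{\theta_m,q}}$.

\textit{Step 3: uniqueness.}
By Lemma \ref{taylor}, the difference $V\in L_1(0,T;X_1)$ of two solutions satisfies $V=I^\beta\Delta V$. Write $S_0*V(t)=\int_0^tS_0(t-\tau)V(\tau)\dd\tau$. Use \eqref{volterra} with $n=0$, time $t-\tau$, and $v=V(\tau)$, and integrate in $\tau$. Since $S_0$ commutes with $\Delta$, Fubini's theorem gives
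\[
S_0*V=I^1V+S_0*(I^\beta\Delta V)=I^1V+S_0*V.
\]
Hence $I^1V=0$, and so $V=0$. This completes the proof.\qed

\end{document}
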